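\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\theorembodyfont{\rmfamily}
\newtheorem{rem}{Remark}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\def\E{{\cal{E}}}
\def\te{{\widetilde{\cal{E}}}}
\def\Z{{\bf{Z}}}
\def\pa{{\partial}}
\def\sm{\setminus}
\def\hq{{\widehat{Q}}}
\def\eop{\hfill$\square$\medskip}

\title{A deletion formula for Dunkl elements and the Pieri rule in the
extended quadratic algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Pieri formula of Kirillov and Maeno in the
extended Fomin-Kirillov algebra. It rests on one identity, which describes how
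a product of Dunkl elements changes when an index is deleted, and which follows
from the defining relations by a three-line induction. No cyclic relations and
no binomial identities are needed. The same argument proves the multiparameter
quantum formula, and hence Postnikov's formula. As an application we recover
the model of the equivariant cohomology ring of the flag variety of type $A$.
\end{abstract}

\section{Introduction}
In \cite{FK} S. Fomin and A. N. Kirillov realized the cohomology ring of the
flag variety $Fl_n$ inside a noncommutative quadratic algebra $\E_n$, as the
subalgebra generated by the Dunkl elements. They conjectured a Pieri formula
for the elementary symmetric polynomials in these elements, and A. Postnikov
\cite{Po} proved it together with its quantum version. Kirillov and T. Maeno
\cite{KM} studied an extension $\E_n\langle R\rangle[t]$ of $\E_n$ by a
polynomial ring. Their main theorem \cite[Theorem 2.1]{KM} is a Pieri formula
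in this extension, and it leads to a model of the equivariant cohomology ring
$H^*_T(Fl_n)$.

The proof in \cite{KM} follows the plan of \cite{Po}, which is also the plan
used for the elliptic analogue in \cite{KM2}. One multiplies the expected
answer by a further Dunkl element and checks the recursion for the elementary
symmetric polynomials. In \cite{KM} this check involves eleven families of
partial sums, four identities among them for which the reader is referred to
the arguments of \cite{Po}, and a recursion for the numerical coefficients.
The quantum case requires in addition the cyclic relations
\cite[Lemma 5.3]{Po}, which have arbitrarily high degree. We know of no earlier
proof along different lines, even for $\E_n$. The later papers \cite{MPP} and
\cite{Lee}, on Schur polynomials in the Dunkl elements, quote the formula from
\cite{Po}.

Our objective is to replace this verification by a simpler argument. We never
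multiply the expected answer by a Dunkl element. Instead we show that a product
of Dunkl elements satisfies a recursion in the set of indices (Lemma 2.1), and
then we solve the recursion. The proof has the following features:

1) it uses nothing beyond the defining relations; even the commutativity of the
Dunkl elements is obtained as a by-product;

2) the three-term relation is applied at a single place, and no cyclic relation
appears;

3) all degrees are treated at once, and the numerical coefficients arise as
numbers of matchings.

In Section 2 we prove the deletion formula and deduce the Pieri formula. In
Section 3 we derive the presentation of the algebra generated by the Dunkl
elements \cite[Proposition 3.2, Corollary 3.1]{KM}, using divided differences in
place of the Bruhat representation. Section 4 contains the quantum formula
\cite[Theorem 4.1]{KM}. The Nichols-Woronowicz model of \cite[Section 5]{KM} is
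a separate topic and is not discussed here.

The theorems are due to the authors cited above, and some of our tools have
precedents. Dunkl elements attached to a subset of the indices are used in
\cite[Section 3]{MPP}; see also \cite[Lemma 8.1]{Lee}. The twisted commutator
in (\ref{twist}) below is similar to those in the inductive proofs of the cyclic
relations, cf. \cite[Lemmas 3.1 and 3.2]{KM2}. Sums over pairings occur in
\cite[Theorem 3.1]{KM2}. What we believe to be new is the direct proof of the
deletion formula, and its use as the source of the Pieri formula.

\section{Pieri formula in the extended quadratic algebra}
\begin{dfn}[\cite{FK,KM}]
Let $R=\Z[x_1,\ldots,x_n]$. The ring $\E_n\langle R\rangle[t]$ is generated by
the polynomial ring $R[t]$ and elements $[i,j]$, where $1\leq i,j\leq n$ and
$i\neq j$. For distinct indices $i,j,k,l$ one imposes the relations \\
(0): $[i,j]=-[j,i]$, \\
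(1): $[i,j]^2=0$, \\
(2): $[i,j][k,l]=[k,l][i,j]$, \\
(3): $[i,j][j,k]+[j,k][k,i]+[k,i][i,j]=0$, \\
(A): $[i,j]x_k=x_k[i,j]$, \\
(B): $[i,j]x_j=x_i[i,j]-t$, \\
(C): $[i,j]t=t[i,j]$. \\
The Dunkl elements are $\theta_i=x_i+\sum_{j\neq i}[i,j]$, $1\leq i\leq n$.
\end{dfn}

\begin{rem}
In \cite{KM} the relation (B) is written as a pair of relations for $i<j$. By
(0), that pair is equivalent to (B) for all $i\neq j$.
\end{rem}

We put $[i,i]=0$ and adjoin a central variable $u$. For
$V\subset\{1,\ldots,n\}$ and $1\leq a\leq n$, set
\[ \eta_a^V=u+x_a+\sum_{s\in V}[a,s]. \]
Thus $\eta_a^V=u+\theta_a$ when $V=\{1,\ldots,n\}$. By a {\it list} we mean a
sequence $A=(a_1,\ldots,a_m)$ of distinct indices, and we define
\[ P_A^V=\eta_{a_1}^V\cdots\eta_{a_m}^V,\qquad P_\emptyset^V=1. \]
The symbols $V\sm i$ and $A\sm i$ denote the result of removing $i$. The
remaining entries of a list keep their order.

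\begin{lem}[Deletion formula]
Let $A$ be a list of elements of $V$ and let $j\in V$. Assume that either
$j\notin A$ or $j$ is the last entry of $A$. Then
\begin{equation}\label{del}
P_A^V=P_A^{V\sm j}+\sum_{i\in A}[i,j]\,P_{A\sm i}^{V\sm i}.
\end{equation}
\end{lem}
Proof.\quad For $b,i,j\in V$ with $b\neq i,j$, we have
\begin{equation}\label{local}
[i,j]\,\eta_b^{V\sm i}=\eta_b^{V\sm j}\,[i,j]+[b,j][i,b].
\end{equation}
Indeed, for $i=j$ this says that $[b,j]^2=0$. For $i\neq j$ the element
$\eta_b^{V\sm\{i,j\}}$ commutes with $[i,j]$ by (2) and (A). After it is
cancelled, there remains $[i,j][b,j]=[b,i][i,j]+[b,j][i,b]$, which is (3).

Denote the sum in (\ref{del}) by $\Sigma_j(A)$. We use induction on $|A|$, for
all admissible $j$ simultaneously. The cases $A=\emptyset$ and $A=(j)$ are clear,
because $[j,j]=0$. Otherwise $A=(b,C)$ with $b\neq j$, and the induction
hypothesis applies to the list $C$ both with the index $j$ and with the index
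$b$. Using first (\ref{local}) and then these two hypotheses, we get
\begin{align*}
\Sigma_j(A)&=[b,j]P_C^{V\sm b}
 +\sum_{i\in C}[i,j]\,\eta_b^{V\sm i}P_{C\sm i}^{V\sm i}\\
&=\eta_b^{V\sm j}\,\Sigma_j(C)+[b,j]\bigl(P_C^{V\sm b}+\Sigma_b(C)\bigr)\\
&=\eta_b^{V\sm j}\bigl(P_C^V-P_C^{V\sm j}\bigr)+[b,j]P_C^V.
\end{align*}
Since $\eta_b^{V\sm j}+[b,j]=\eta_b^V$, the last line equals
$P_A^V-P_A^{V\sm j}$. \eop

Let $e_k$ be the $k$-th elementary symmetric polynomial. Put
$X_S=\prod_{s\in S}x_s$ and
\[ N(a,2r)=(2r-1)!!\binom{a+2r}{2r},\qquad (-1)!!=1. \]

\begin{thm}[Pieri formula, {\cite[Theorem 2.1]{KM}}]
The Dunkl elements commute pairwise, and for $0\leq k\leq m\leq n$ the identity
\begin{equation}\label{pieri}
e_k(\theta_1,\ldots,\theta_m)=\sum_{r\geq0}(-t)^rN(m-k,2r)
\sum X_S\,[i_1,j_1]\cdots[i_l,j_l]
\end{equation}
holds in $\E_n\langle R\rangle[t]$. The inner sum is taken over all subsets
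$S\subset\{1,\ldots,m\}$, all sequences $i_1,\ldots,i_l$ of distinct elements of
$\{1,\ldots,m\}\sm S$, and all sequences $m<j_1\leq\cdots\leq j_l\leq n$, such
that $|S|+l+2r=k$.
\end{thm}
Proof.\quad A {\it matching} in $A$ is a set $M$ of pairwise disjoint
two-element subsets of $A$. Define
\[ H_A=\sum_M(-t)^{|M|}\prod_{a\in A\sm\bigcup M}(u+x_a), \]
where $M$ runs over all matchings in $A$. Sorting the matchings by the partner,
if any, of a given $j\in A$, we obtain
\begin{equation}\label{match}
H_A=(u+x_j)H_{A\sm j}-t\sum_{i\in A\sm j}H_{A\sm\{i,j\}}.
\end{equation}
We claim that for every list $A$ of elements of $V$,
\begin{equation}\label{gen}
P_A^V=\sum H_{A\sm\{i_1,\ldots,i_l\}}\,[i_1,j_1]\cdots[i_l,j_l].
\end{equation}
Here the sum is over $l\geq0$, sequences of distinct $i_1,\ldots,i_l\in A$, and
sequences $j_1\leq\cdots\leq j_l$ in $V\sm A$. Denote it by $F_A^V$. We prove
the claim by induction on $|V|$, the case $V=\emptyset$ being trivial.

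Suppose first that $V\sm A$ is nonempty, and let $j$ be its least element. The
terms of $F_A^V$ in which $j$ does not occur add up to $F_A^{V\sm j}$. In every
other term $j_1=j$, and $[i_1,j]$ commutes with the factor
$H_{A\sm\{i_1,\ldots,i_l\}}$ by (A). Hence
\[ F_A^V=F_A^{V\sm j}+\sum_{i\in A}[i,j]\,F_{A\sm i}^{V\sm i}. \]
This is the recursion (\ref{del}), so $P_A^V=F_A^V$ by induction.

Suppose now that $A$ exhausts $V$, so that $F_A^V=H_A$. Let $j$ be the last
entry of $A$. Then
\[ P_A^{V\sm j}=P_{A\sm j}^{V\sm j}\,\eta_j^V,\qquad
\eta_j^V=u+x_j-\sum_{i\in A\sm j}[i,j]. \]
The deletion formula and the induction hypothesis therefore give
\begin{equation}\label{twist}
P_A^V=(u+x_j)H_{A\sm j}
+\sum_{i\in A\sm j}\bigl([i,j]H_{A\sm i}-H_{A\sm j}[i,j]\bigr).
\end{equation}
By (\ref{match}) we can write
\[ H_{A\sm i}=x_jH_{A\sm\{i,j\}}+G,\qquad H_{A\sm j}=x_iH_{A\sm\{i,j\}}+G \]
with the same polynomial $G$, which involves neither $x_i$ nor $x_j$. By (A) and
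(B), the $i$-th summand in (\ref{twist}) is thus $-tH_{A\sm\{i,j\}}$. Comparison
with (\ref{match}) shows that $P_A^V=H_A$, and (\ref{gen}) is proved.

Take $V=\{1,\ldots,n\}$. The sum $F_A^V$ does not depend on the order of $A$, so
the case $|A|=2$ shows that the Dunkl elements commute. For $A=(1,\ldots,m)$,
the coefficient of $u^{m-k}$ in $P_A^V$ is $e_k(\theta_1,\ldots,\theta_m)$. In
$F_A^V$, a term $(-t)^ru^{m-k}X_S[i_1,j_1]\cdots[i_l,j_l]$ requires
$|S|+l+2r=k$. It occurs once for each matching with $r$ pairs in
$A\sm(S\cup\{i_1,\ldots,i_l\})$. This set has $m-k+2r$ elements, so there are
$N(m-k,2r)$ such matchings. \eop

\begin{ex}
Let $n=3$, $A=(1,2)$ and $u=0$. Deleting the index $3$, we find
\[ \theta_1\theta_2=(x_1+[1,2])(x_2+[2,1])
+[1,3](x_2+[2,3])+[2,3](x_1+[1,3]). \]
Deleting the index $2$ from the first product turns it into
$x_1(x_2+[2,1])+[1,2]x_2$, which equals $x_1x_2-t$. Altogether,
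\[ \theta_1\theta_2=x_1x_2-t+x_2[1,3]+x_1[2,3]+[1,3][2,3]+[2,3][1,3]. \]
\end{ex}

For $m=n$ only the terms with $l=0$ are present in (\ref{pieri}).
\begin{cor}
For $1\leq k\leq n$,
\[ e_k(\theta_1,\ldots,\theta_n)
=\sum_{0\leq 2r\leq k}(-t)^rN(n-k,2r)\,e_{k-2r}(x_1,\ldots,x_n). \]
\end{cor}

\section{Divided difference representation}
Following \cite{KM}, let $\te_n[t]$ be obtained from $\E_n\langle R\rangle[t]$
by adjoining central variables $y_1,\ldots,y_n$ and imposing $e_k(x)=e_k(y)$ for
$1\leq k\leq n$. Its quotient by $t$ is denoted by $\te_{n,0}$. Put
$\Lambda=\Z[t][y_1,\ldots,y_n]$.

We use the classical fact that $\Z[z_1,\ldots,z_n]$ is a free module over the
polynomial ring $\Z[e_1(z),\ldots,e_n(z)]$, with a basis formed by the monomials
$z^\alpha$, $0\leq\alpha_i\leq n-i$ (see \cite{M}). By base change, these
monomials form a $\Lambda$-basis of $\Lambda[z]/(e_k(z)-c_k\mid 1\leq k\leq n)$
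for any $c_1,\ldots,c_n\in\Lambda$. In particular, the $x^\alpha$ form a
$\Lambda$-basis of
\[ L=\Lambda[x_1,\ldots,x_n]/(e_k(x)-e_k(y)\mid 1\leq k\leq n). \]
Let $s_{ij}$ exchange $x_i$ and $x_j$, and let $\pa_{ij}=(x_i-x_j)^{-1}(1-s_{ij})$.

\begin{prop}
There is a $\Lambda$-linear action of $\te_n[t]$ on $L$ in which $x_i$ acts by
multiplication and $[i,j]$ acts as $t\pa_{ij}$.
\end{prop}
Proof.\quad The operators $\pa_{ij}$ on $\Lambda[x]$ satisfy the relations
(0)--(3), see \cite{FK}. These relations are homogeneous, so the operators
$t\pa_{ij}$ satisfy them too. The Leibniz rule
$\pa_{ij}(fg)=\pa_{ij}(f)g+s_{ij}(f)\pa_{ij}(g)$ gives (A) and (B). It also shows
that $\pa_{ij}$ commutes with multiplication by $e_k(x)-e_k(y)$. Hence the action
descends to $L$, where $e_k(x)$ and $e_k(y)$ act in the same way. \eop

Let $J\subset\Lambda[z_1,\ldots,z_n]$ be the ideal generated by the polynomials
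\[ e_k(z)-\sum_{0\leq 2r\leq k}(-t)^rN(n-k,2r)\,e_{k-2r}(y),
\qquad 1\leq k\leq n. \]
By Corollary 2.1, the assignment $z_i\mapsto\theta_i$ defines a homomorphism of
$\Lambda$-algebras $\varphi:\Lambda[z]/J\rightarrow\te_n[t]$.

\begin{prop}[{\cite[Proposition 3.2]{KM}}]
The homomorphism $\varphi$ is injective, and so is its specialization at $t=0$.
\end{prop}
Proof.\quad Modulo $t$, the element $\theta_i$ acts on $L$ as multiplication by
$x_i$. Consider the $\Lambda$-linear map $\Lambda[z]/J\rightarrow L$,
$f\mapsto\varphi(f)\cdot1$. Its matrix in the bases $z^\alpha$ and $x^\alpha$ is
congruent to the identity modulo $t$. The determinant is therefore a nonzero
element of the domain $\Lambda$, so this map is injective, and hence so is
$\varphi$. For $t=0$ one uses the $\te_{n,0}$-module $L/tL$, and the matrix is
the identity. \eop

For the diagonal torus $T=({\bf C}^\times)^n$ one has the standard presentation
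\[ H_T^*(Fl_n)\cong\Z[y][z]/(e_k(z)-e_k(y)\mid 1\leq k\leq n), \]
see \cite{AF}. Its right-hand side is $\Lambda[z]/J$ at $t=0$, which gives the
following.

\begin{cor}[{\cite[Corollary 3.1]{KM}}]
The $\Z[y]$-algebras $\Z[y][\theta_1,\ldots,\theta_n]\subset\te_{n,0}$ and
$H_T^*(Fl_n)$ are isomorphic.
\end{cor}

\section{Quantization}
\begin{dfn}[\cite{KM}]
The ring $\E_n^{\bf q}\langle R\rangle[t]$ is obtained from Definition 2.1 by
adjoining central parameters $q_{ij}=q_{ji}$, $i\neq j$, and imposing
$[i,j]^2=q_{ij}$ instead of (1). The quantum elementary polynomials
$e_k^{\bf q}(C)=e_k^{\bf q}(z_c\mid c\in C)$ are determined by $e_0^{\bf q}=1$,
$e_k^{\bf q}=0$ for $k<0$, $e_k^{\bf q}(\emptyset)=0$ for $k>0$, and
\[ e_k^{\bf q}(C\cup\{b\})=e_k^{\bf q}(C)+z_b\,e_{k-1}^{\bf q}(C)
+\sum_{c\in C}q_{bc}\,e_{k-2}^{\bf q}(C\sm c),\qquad b\notin C. \]
\end{dfn}

The elements $\theta_a$ and $\eta_a^V$ are given by the same expressions as
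before. In place of the products $P_A^V$ we consider the elements defined by
$Q_\emptyset^V=1$ and
\begin{equation}\label{qrec}
Q_{(b,C)}^V=\eta_b^VQ_C^V+\sum_{c\in C}q_{bc}\,Q_{C\sm c}^V.
\end{equation}
For $V=\{1,\ldots,n\}$ this is the recursion of Definition 4.1, so that
\begin{equation}\label{qgen}
Q_A^V=\sum_{k}u^{|A|-k}e_k^{\bf q}(\theta_a\mid a\in A).
\end{equation}

\begin{lem}
Let $A$, $V$ and $j$ be as in Lemma 2.1. Put $\hq_A=Q_A^{V\sm j}$ if $j\notin A$,
and $\hq_A=Q_{A\sm j}^{V\sm j}\,\eta_j^V$ if $j$ is the last entry of $A$. Then
\[ Q_A^V=\hq_A+\sum_{i\in A}[i,j]\,Q_{A\sm i}^{V\sm i}. \]
\end{lem}
Proof.\quad Denote the sum again by $\Sigma_j(A)$ and use the same induction as
in Lemma 2.1. The cases $A=\emptyset$ and $A=(j)$ are clear, so let $A=(b,C)$
with $b\neq j$. The identity (\ref{local}) is unchanged for $i\neq j$. For $i=j$
the term $q_{bj}$ has to be added to its right-hand side. Expanding
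$Q_{A\sm i}^{V\sm i}$ by (\ref{qrec}) for each $i\in C$, we therefore get
\begin{align*}
\Sigma_j(A)={}&\eta_b^{V\sm j}\,\Sigma_j(C)
 +[b,j]\bigl(Q_C^{V\sm b}+\Sigma_b(C)\bigr)\\
&+\sum_{c\in C}q_{bc}\,\Sigma_j(C\sm c)+q_{bj}\,Q_{C\sm j}^{V\sm j},
\end{align*}
where the last term is present only if $j\in C$. By induction,
\[ Q_C^{V\sm b}+\Sigma_b(C)=Q_C^V,\qquad \Sigma_j(D)=Q_D^V-\hq_D
\quad\text{for $D=C$ and $D=C\sm c$}. \]
If $j\in C$, the resulting term $-q_{bj}\hq_{C\sm j}$ cancels the last term
above. In both cases we obtain
\[ \Sigma_j(A)=Q_A^V-\Bigl(\eta_b^{V\sm j}\,\hq_C
+\sum_{c\in C\sm j}q_{bc}\,\hq_{C\sm c}\Bigr). \]
The expression in parentheses equals $\hq_A$, by (\ref{qrec}) applied to
$Q_{A\sm j}^{V\sm j}$. \eop

\begin{thm}[{\cite[Theorem 4.1]{KM}}]
In $\E_n^{\bf q}\langle R\rangle[t]$ the Dunkl elements commute pairwise, and for
$0\leq k\leq m\leq n$ the element $e_k^{\bf q}(\theta_1,\ldots,\theta_m)$ is equal
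to the right-hand side of $(\ref{pieri})$.
\end{thm}
Proof.\quad Lemma 4.1 provides exactly the two recursions that were used to prove
(\ref{gen}), with $Q$ in place of $P$. The rest of that proof uses only the
relations (0), (A), (B) and (C). Hence $Q_A^V=F_A^V$. Take $V=\{1,\ldots,n\}$.
For $A=(a,b)$ it follows that $(u+\theta_a)(u+\theta_b)+q_{ab}$ is symmetric in
$a$ and $b$, so $\theta_a$ and $\theta_b$ commute. For $A=(1,\ldots,m)$ we use
(\ref{qgen}) and take the coefficient of $u^{m-k}$ as in Theorem 2.1. \eop

\begin{rem}
Setting $x_1=\cdots=x_n=t=0$ in Theorem 4.1 gives the quantum Pieri formula of
Postnikov \cite[Theorem 3.1]{Po}. His formula allows any subset of the indices in
place of $\{1,\ldots,m\}$, and so does the identity $Q_A^V=F_A^V$.
\end{rem}

\end{document}
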